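\documentclass[journal, onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\def\Bern{\mathsf{Bern}}
\newcommand{\veps}{\varepsilon}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\Race}{\mathsf{Race}}
\newcommand{\Probe}{\mathsf{Probe}}
\newcommand{\Sweep}{\mathsf{Sweep}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\artanh}{artanh}

\title{The Memory Complexity of Entropy Estimation is Linear in the Alphabet Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A time-invariant randomized machine with $S$ states reads independent samples from an unknown distribution $p$ over $[n]$. In the long run it should report the entropy $H(p)$ to within $\veps$, with probability at least $1-\delta$. Berg, Ordentlich and Shayevitz showed that the least number of states $S^*$ for this task is $\Omega(n)$, and that it is $O(n(\log n)^4/(\veps^2\delta))$ provided $\veps>10^{-5}$. They suggested that the logarithmic factors are necessary. We prove that $S^*=\Theta(n)$ for every fixed $\veps>0$ and $0<\delta<1/2$. Quantitatively, $S^*=O(n\veps^{-2}\log^4(2/\veps)\log(1/\delta))$, and this is attained with a number of samples linear in $n$. For large alphabets the bound improves to $O(n\veps^{-1}\log^3(2/\veps))$. The upper bounds use the chain rule, so that the stored symbol shrinks as the stored estimate grows, and a sweep in which the stored symbol also serves as a clock. We also prove that $S^*\geq n4^{-\veps}$, and that $S^*=\Omega(\veps^{-2}\log^2 n\log(1/\delta))$ when $\veps$ and $\delta$ are not too large. Finally, we show that mutual information over $[n]\times[m]$ has memory complexity $\Theta(nm)$.
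\end{abstract}

\section{Introduction}
The estimation of a functional of a distribution is usually studied with samples as the scarce resource. When data is plentiful, the limit is set by how much the estimator can remember. This paper determines how the memory needed to estimate Shannon entropy grows with the size of the alphabet.

We use the model of Berg, Ordentlich and Shayevitz~\cite{bos}. The samples $X_1,X_2,\ldots$ are i.i.d.\ from an unknown distribution $p$ over $[n]$, whose entropy is $H(p)=-\sum_x p_x\log p_x$. An \emph{$S$-state estimator} has an initial state $s_{\text{init}}\in[S]$, a possibly randomized update rule $f:[S]\times[n]\to[S]$ that does not depend on time, and an output map $\hat H:[S]\to[0,\log n]$. Its state evolves as
\begin{align}
M_0=s_{\text{init}},\qquad M_t=f(M_{t-1},X_t).
\end{align}
The \emph{memory complexity} $S^*(n,\veps,\delta)$ is the least $S$ for which some $S$-state estimator satisfies
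\begin{align}
\sup_p\,\limsup_{t\to\infty}\Pr\left(|\hat H(M_t)-H(p)|>\veps\right)\leq\delta. \label{eq:goal}
\end{align}

The main theorem of~\cite{bos}, which to our knowledge is the best previous upper bound, states that $O(n(\log n)^4/(\beta^2\delta))$ states suffice for accuracy $\veps=10^{-5}+\beta+o(1)$ as $n\to\infty$. The machine uses $\tilde O(n^c)$ samples, for any fixed $c>1$. The same paper gives an $\Omega(n)$ lower bound and raises two questions. Is the accuracy floor of $10^{-5}$ a real consequence of having so little memory? Is the true dependence on $n$ of the form $n\cdot\mathrm{poly}(\log n)$, as its authors considered plausible? Our main result answers both in the negative.

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ such that for all $n\geq2$ and $0<\veps,\delta\leq1/2$, writing $L=\log(2/\veps)$,
\begin{align}
S^*(n,\veps,\delta)&\leq C\,\frac{nL^4\log(1/\delta)}{\veps^2},\label{eq:up1}\\
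S^*(n,\veps,\delta)&\leq C\,\frac{nL^3}{\veps}+\left(\frac{\log n\cdot\log(1/\delta)}{\veps}\right)^C.\label{eq:up2}
\end{align}
Moreover, the machine attaining~\eqref{eq:up1} reaches an absorbing state after at most
\begin{align}
\bar t=C\,\frac{nL^2}{\veps^2}\log\frac1\delta\,\log\frac1{\veps\delta}\label{eq:time}
\end{align}
samples in expectation. At any time $t\geq\bar t/\delta$, its estimate is within $\veps$ of $H(p)$ with probability at least $1-2\delta$.
\end{theorem}

Bound~\eqref{eq:up1} has no accuracy floor and no factor of $\log n$, and it replaces $1/\delta$ by $\log(1/\delta)$. Its sample complexity is linear in $n$. Bound~\eqref{eq:up2} goes further once $n$ exceeds a fixed power of $\veps^{-1}\log(1/\delta)$. The cost per symbol is then about $1/\veps$, and it does not depend on $\delta$. Estimating the bias of a single coin already takes $\Omega(1/\veps^2)$ states~\cite{lr}, so~\eqref{eq:up2} is below the cost of keeping a symbol and a bias estimator in memory together. The machine behind~\eqref{eq:up2} waits for very rare events, and we make no claim about its sample complexity. We have not optimized $C$.

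We also strengthen the two lower bounds of~\cite{bos}, which are $n(1-2\sqrt{\veps\ln2})$ and $(\log n)/(2\veps)$.

\begin{theorem}\label{thm:lower}
For all $n\geq2$, $\veps>0$ and $0<\delta<1/2$,
\begin{align}
S^*(n,\veps,\delta)\geq n4^{-\veps}.\label{eq:low1}
\end{align}
If in addition $\veps\leq(\log n)/42$, then
\begin{align}
S^*(n,\veps,\delta)\geq\frac{\log^2n}{1000\,\veps^2}\,\ln\frac{1-\delta}{\delta}.\label{eq:low2}
\end{align}
\end{theorem}

Together, the two theorems determine the memory complexity up to a constant whenever $\veps$ is bounded away from zero.

\begin{corollary}\label{cor}
Fix $\veps_0>0$ and $0<\delta<1/2$. Then $S^*(n,\veps,\delta)=\Theta(1+n4^{-\veps})$, uniformly over $n\geq2$ and $\veps\geq\veps_0$. In particular, at any fixed accuracy, $\log n+\Theta(1)$ bits are necessary and sufficient.
\end{corollary}

In the other direction, for fixed $n$, small $\veps$ and $\delta\leq1/3$, bounds~\eqref{eq:up1} and~\eqref{eq:low2} match up to the factor $L^4$. We do not determine the joint dependence on $n$ and $\veps$; the remaining gap is described in Section~\ref{sec:open}.

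Our last result concerns mutual information. Here the samples are pairs $(X,Y)\in[n]\times[m]$, and $S^*_{\text{MI}}(n,m,\veps,\delta)$ is defined as above with $I(X;Y)$ as the target. The bounds in~\cite{bos} are $O(nm\log^6(nm))$ and $\Omega(nm/(\log^3n\log^3m))$ at fixed accuracy, the latter under a condition on the relative sizes of $n$ and $m$.

\begin{theorem}\label{thm:mi}
There is a universal constant $C$ such that for all $n,m\geq2$ and $0<\veps,\delta<1/2$,
\begin{align}
nm4^{-\veps}-n-m+2\;\leq\; S^*_{\text{MI}}(n,m,\veps,\delta)\;\leq\; C\,\frac{nmL^3}{\veps}+\left(\frac{\log(nm)\cdot\log(1/\delta)}{\veps}\right)^C.
\end{align}
In particular, $S^*_{\text{MI}}=\Theta(nm)$ for every fixed $\veps\leq1/8$ and $\delta<1/2$.
\end{theorem}

\section{Related work}
Hellman and Cover~\cite{hc} found the optimal time-invariant finite-state test between two simple hypotheses. Their machines act only on rare and highly informative events, a principle that we also use. For the bias of a coin, Samaniego~\cite{sam} achieved mean squared error $O(1/S)$, and Leighton and Rivest~\cite{lr} proved this optimal by means of the Markov chain tree theorem. Our proof of~\eqref{eq:low2} adapts their method. A deterministic machine of the same order was built in~\cite{bias} from a chain of threshold tests, and our bias estimator is a halting variant of that design. The $\Omega(n)$ bound for entropy comes from a bound for uniformity testing~\cite{unif}, proved by perturbing the input without changing the stationary distribution. We use the same idea for~\eqref{eq:low1}, with a different choice of perturbation. See~\cite{survey} for a survey of the area.

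With unlimited memory, entropy estimation takes $\Theta(n/(\veps\log n)+\veps^{-2}\log^2n)$ samples~\cite{vv,jvhw,wy}. With $O(\log(n/\veps))$ bits, Acharya et al.~\cite{abis} obtained $n\cdot\tilde O(\veps^{-3})$ samples, and Aliakbarpour et al.~\cite{amnw} improved this to $O(n\veps^{-2}\log^4(1/\veps))$. As noted in~\cite{bos}, these algorithms can be implemented with about $(n/\veps)^5$ states. The machine of~\eqref{eq:up1} has a sample complexity comparable to that of~\cite{amnw}, with $O(n)$ states at fixed accuracy. As in~\cite{bos}, we count only states, and do not charge for describing the transition probabilities.

All three of~\cite{abis,amnw,bos} draw a symbol $x$, estimate $\log(1/p_x)$ from later samples, and average. In~\cite{bos} the logarithm is taken by a Morris counter, which is the source of the accuracy floor, and the averaging is done by feeding a simulated coin to a bias estimator. We keep the simulated coin. The works~\cite{abis,amnw} remove logarithmic factors from the sample complexity by treating different ranges of $p_x$ separately. Our decomposition has a similar purpose, but it partitions the alphabet, independently of $p$.

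Simulating one coin from another by a finite automaton was studied by Mossel and Peres~\cite{mp}, who showed that the attainable biases are rational functions. Approximating a singular function by a rational one with geometrically spaced poles goes back to Newman~\cite{newman}. We also use a standard polynomial form of universal hashing~\cite{cw}.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$, $\log$ for the base-2 logarithm and $\ln$ for the natural one. Entropies are in bits. To \emph{clip} a number to an interval is to replace it by the nearest point of the interval. In Sections~\ref{sec:pre} and~\ref{sec:upper}, all constants in $O(\cdot)$ are universal unless stated otherwise.

\subsection{Routines}
A \emph{routine} is a finite-state machine with a start state and a finite set of \emph{exits}, each labeled by an output. It reads one sample per step, which it may ignore, and for every input distribution it reaches an exit almost surely. Its \emph{size} is the number of states other than exits, and its \emph{run time} is the number of samples it reads. A \emph{coin} is a routine with outputs $0$ and $1$, and its \emph{bias} is the probability of $1$.

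Routines are composed by identifying an exit of one with the start state of the next. Running routines in succession therefore adds their sizes, while running a routine of size $s$ and remembering one of $D$ values costs $Ds$ states. Run times are stopping times, so successive calls see fresh i.i.d.\ samples. Applying a fixed map to each sample costs no states. Making the exits absorbing turns a routine of size $s$ with $v$ outputs into an estimator with $s+v$ states. Its limiting error probability is the probability that the routine's output is wrong.

\subsection{Gaussian Quadrature}
For each $J\geq1$ there are nodes $z_1,\ldots,z_J\in(1,2)$ and weights $w_l>0$ such that $\sum_lw_lg(z_l)=\int_1^2g(z)\,dz$ for every polynomial $g$ of degree less than $2J$~\cite[Sec.~3.4]{szego}. In particular $\sum_lw_l=1$. The three lemmas of this section are proved in the appendix.

\begin{lemma}\label{lem:gauss}
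For every $c\geq0$,
\begin{align}
\left|\sum_{l=1}^J\frac{w_l}{z_l+c}-\int_1^2\frac{dz}{z+c}\right|\leq9^{-J}.
\end{align}
\end{lemma}

\subsection{Finite-State Bias Estimation Machine}
Let $a\in[0,1]$ be a number determined by the input distribution. A \emph{comparator} for a threshold $t$ is a routine that outputs ``high'' or ``low''. It \emph{errs} if it says ``high'' when $a\leq t$, or ``low'' when $a\geq t$.

\begin{lemma}\label{lem:search}
Let $K\geq2$ be an integer and $\Lambda\geq1$. Suppose that for each $t\in\{1/K,2/K,\ldots,1\}$ there is a comparator of size at most $s$ that errs with probability at most $e^{-\Lambda K|a-t|}$. Then there is a routine of size at most $Ks$, with at most $K$ outputs, whose output $\hat a$ satisfies $\Pr(|\hat a-a|>2/K)\leq3e^{-\Lambda}$.
\end{lemma}

\begin{lemma}\label{lem:bias}
Let $K\geq2$ be an integer and $0<\kappa\leq1/2$. Given a coin of size $s$ and bias $\theta$, there is a routine of size $O(sK^2\log(1/\kappa))$ whose output is within $2/K$ of $\theta$ with probability at least $1-\kappa$. If the coin has expected run time at most $\tau$, the routine has expected run time $O(\tau K^2\log(1/\kappa)\log(K/\kappa))$.
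\end{lemma}

\section{Upper Bound - Entropy Estimation Algorithm}\label{sec:upper}
We prove Theorem~\ref{thm:upper} for conditional entropy, a form that is needed again in Section~\ref{sec:mi}. The samples are pairs $(Z,Y)\in\mathcal Z\times\{0,\ldots,m-1\}$ with $m\geq2$, and $N=m|\mathcal Z|$.

\begin{proposition}\label{prop}
Let $0<\veps,\delta\leq1/2$. There are two routines, each with $O(\veps^{-1}\log m)$ outputs in $[0,\log m]$, that estimate $H(Y|Z)$ to within $\veps$ with probability at least $1-\delta$. Their sizes obey the bounds in~\eqref{eq:up1} and~\eqref{eq:up2} respectively, and the expected run time of the first obeys~\eqref{eq:time}, all with $N$ in place of $n$.
\end{proposition}

There are two ideas. First, an estimator that holds a full symbol and a running estimate in $[0,\log n]$ at the same time must use order $n\log n$ states. We avoid this by estimating the entropy one digit at a time. The first stage stores full symbols, but the quantity it estimates has a range that does not depend on $n$. Later stages carry a growing partial sum, but their alphabets shrink geometrically. This gives~\eqref{eq:up1}.

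Second, a stage that draws symbols at random needs a counter, in addition to the symbol, to accumulate evidence. If the stage visits the symbols in a fixed order, the symbol itself records the progress, and one pass gathers enough evidence for a comparison. This fails only for the contribution of very likely symbols, which we estimate separately after hashing to a small alphabet. This gives~\eqref{eq:up2}.

\subsection{Description of the algorithm}
Put $T=\lceil\veps^{-2}\rceil\geq4$, $r=\lceil\log m/\log T\rceil$, and $V_i=(Z,\lfloor Y/T^i\rfloor)$ for $0\leq i\leq r$. Each $V_i$ is a function of $V_{i-1}$, and $V_r=(Z,0)$. By the chain rule,
\begin{align}
H(Y|Z)=\sum_{i=1}^rH(V_{i-1}|V_i).\label{eq:chain}
\end{align}
For $1\leq i\leq r$ we have $T^{i-1}<m$, so the alphabet of $V_{i-1}$ has size
\begin{align}
N_i=|\mathcal Z|\lceil m/T^{i-1}\rceil\leq2NT^{1-i}.\label{eq:Ni}
\end{align}
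The value of $V_i$ partitions this alphabet into \emph{blocks} of at most $T$ symbols. Algorithm~\ref{alg} estimates the terms of~\eqref{eq:chain} in order.

\begin{algorithm}
\caption{Entropy Estimation by Stages}\label{alg}
\begin{algorithmic}[1]
\State $\Sigma\gets0$
\For{$i=1,\ldots,r$}
\State $\veps_i\gets\veps/(3i^2)$, \quad $\delta_i\gets\delta/(2i^2)$
\State $\hat h\gets$ output of a stage for $H(V_{i-1}|V_i)$, with accuracy $\veps_i$ and error probability $\delta_i$
\State $\Sigma\gets$ the multiple of $\veps_i$ nearest to $\Sigma+\hat h$
\EndFor
\State Round $\Sigma$ to the nearest multiple of $\veps/3$, clip it to $[0,\log m]$, and output it
\end{algorithmic}
\end{algorithm}

To describe a stage, fix $i$ and abbreviate $A=N_i$, $\eta=\veps_i$ and $\kappa=\delta_i$. Within the stage, ``sample'' means a sample of $V_{i-1}$, and $q$ is its distribution. For a block $b$, let $q_b$ be its probability and $H_b$ the entropy of $q$ conditioned on $b$. The target is $h=\sum_bq_bH_b\in[0,\log T]$. Set
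\begin{align}
J=\lceil\log(T/\eta)\rceil+4,\quad R=\frac J{\ln2},\quad K=\left\lceil\frac{16R}\eta\right\rceil,\quad\Lambda=\ln\frac6\kappa,\quad\lambda=K^2\Lambda,
\end{align}
and let $z_l,w_l$ be the $J$-point quadrature rule of Section~\ref{sec:pre}. We use four building blocks.

\begin{enumerate}
\item $\Race(x)$ is called on a symbol $x$ that has just been observed. Draw $j\in[J]$ uniformly, and independently draw $l\in[J]$ with probability $w_l$. Then read samples. If the sample is $x$, output $0$. If it is another symbol of the block of $x$, then with probability $2^{-j}z_l$ stop and output a $\Bern(1/z_l)$ bit. In all other cases continue.

\item $\Probe(b)$ is called on a block $b$. At each step, with probability $1/(1+\lambda)$, stop and output $0$. Otherwise look at the sample $x$. If $x\in b$, call $\Race(x)$ and return its output. If not, continue.

\item $\Sweep$ calls $\Probe(b)$ once for each block, in a fixed order. Whenever a probe outputs $1$, the sweep \emph{aborts} with probability $1/K$. If it never aborts, it \emph{passes}.

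\item The \emph{heavy coin} reads one sample and calls $\Probe$ on its block. The \emph{hashed coin} is a cheaper version of it. Let $\ell=\lceil\log A\rceil$, label the blocks by distinct strings $b_0\cdots b_{\ell-1}\in\{0,1\}^\ell$, and number the symbols inside each block by distinct elements of $[T]$. Let $Q$ be the least prime with $Q\geq2\lambda TK\ell$. Draw $\sigma\in\mathbb Z_Q$ uniformly, and put $g_\sigma(b)=\sum_kb_k\sigma^k\bmod Q$. Map the symbol numbered $v$ in block $b$ to $(g_\sigma(b),v)$. Run the heavy coin on the mapped samples, whose alphabet has $Q$ blocks of $T$ symbols. Every toss uses a new $\sigma$.
\end{enumerate}

There are two kinds of stage. The first routine of Proposition~\ref{prop} uses only plain stages, and the second uses only split stages.

\emph{Plain stage.} The \emph{plain coin} reads one sample $x$ and calls $\Race(x)$. Estimate its bias by Lemma~\ref{lem:bias}, with parameters $K$ and $\kappa$. Multiply by $R$ and clip to $[0,\log T]$.

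\emph{Split stage.} For a threshold $t$, define a comparator that repeats the following round until it produces an output. With probability $1/2$, run $\Sweep$ and output ``low'' if it passes. With the remaining probability $1/2$, output ``high'' with probability $e^{-\Lambda Kt}$. Apply Lemma~\ref{lem:search} to these comparators, and store the result $\hat\theta^\lo$. Then estimate the bias of the hashed coin by Lemma~\ref{lem:bias}, with parameters $K$ and $\kappa/2$, obtaining $\hat\theta^\hi$. Output $R(\hat\theta^\lo+\hat\theta^\hi)$, clipped to $[0,\log T]$.

All of these are routines. A race is only called on a symbol of positive probability, a probe's waiting phase has a geometric time limit, and each round of a comparator produces an output with probability at least $e^{-\Lambda K}/2$.

\subsection{Number of states in the machine}
The states of all the races are the triples $(x,j,l)$, so the plain coin has size at most $1+AJ^2$. Since $K=O(J/\eta)$, a plain stage has size
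\begin{align}
O\left(AJ^4\eta^{-2}\log(1/\kappa)\right).\label{eq:plain}
\end{align}

The sweep has one waiting state per block, together with the race states. Each of these states determines the current block, so no counter is needed to track the position in the sweep. A comparator thus has size $O(AJ^2)$, and computing $\hat\theta^\lo$ takes $O(KAJ^2)$ states. The hashed coin stores $\sigma$ and works on $QT$ symbols, so it has size $O(Q^2TJ^2)$. By Bertrand's postulate, $Q=O(K^3\Lambda T\log N)$. Estimating the bias of this coin while holding $\hat\theta^\lo$ multiplies the size by $O(K^3\Lambda)$. Hence a split stage has size
\begin{align}
O\left(AJ^3\eta^{-1}\right)+O\left(T^3J^2K^9\Lambda^3\log^2N\right).\label{eq:split}
\end{align}

Let $D_i$ be the number of values $\Sigma$ can take during stage $i$. Then $D_1=1$. For $i\geq2$, $\Sigma$ is a multiple of $\veps_{i-1}$ in $[0,(i-1)\log T+\veps]$. Since $\log T\leq2L$ and $L\leq1/\veps$, we get $D_i=O(i^3L/\veps)=O(i^3T)$. With~\eqref{eq:Ni} and $T\geq4$, this gives the estimate on which the whole count rests:
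\begin{align}
D_iN_i=O\left(i^34^{-i}N\right)\qquad\text{for all }i\geq1.\label{eq:key}
\end{align}
In stage $i$ we also have $J=O(iL)$, $1/\eta=3i^2/\veps$ and $\log(1/\kappa)=O(i\log(1/\delta))$. The size of Algorithm~\ref{alg} is the sum over $i$ of $D_i$ times the size of stage $i$. With plain stages, \eqref{eq:plain} and~\eqref{eq:key} bound it by
\begin{align}
O\left(\frac{NL^4\log(1/\delta)}{\veps^2}\sum_{i\geq1}i^{12}4^{-i}\right)=O\left(\frac{NL^4\log(1/\delta)}{\veps^2}\right).
\end{align}
With split stages, the first term of~\eqref{eq:split} contributes $O(NL^3\veps^{-1}\sum_ii^84^{-i})=O(NL^3/\veps)$. For the second term, let $W=\veps^{-1}\log N\log(1/\delta)\geq2$. As $i\leq r\leq\log N$, each of $r,D_i,T,J,K,\Lambda$ and $\log N$ is at most a fixed power of $W$. The total contribution of the second term is therefore at most $W^C$. This proves the size bounds in Proposition~\ref{prop}.

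\subsection{Analysis of the algorithm for $t=\infty$}
Fix a stage. For a block with $q_b>0$, let $\theta_b$ be the probability that $\Race(x)$ outputs $1$ when $x$ is drawn from $q$ conditioned on $b$. If $q_b=0$, set $\theta_b=H_b=0$. The plain coin has bias $\theta=\sum_bq_b\theta_b$, which we split as $\theta=\theta^\lo+\theta^\hi$ with
\begin{align}
\theta^\lo=\sum_bq_b\theta_b\,\frac1{1+\lambda q_b},\qquad\theta^\hi=\sum_bq_b\theta_b\,\frac{\lambda q_b}{1+\lambda q_b}.
\end{align}
Lemma~\ref{lem:race} shows that $R\theta$ is close to $h$. After a computation for a single probe in Lemma~\ref{lem:probe}, Lemmas~\ref{lem:sweep} and~\ref{lem:hash} show that the split stage recovers $\theta^\lo$ and $\theta^\hi$.

\begin{lemma}\label{lem:race}
Every block satisfies $|R\theta_b-H_b|\leq\eta/4$. Consequently $|R\theta-h|\leq\eta/4$ and $\theta\leq\ln2$.
\end{lemma}
\begin{proof}
Let $x\in b$ have $q_x>0$, and let $\phi_x$ be the probability that $\Race(x)$ outputs $1$. We claim that
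\begin{align}
\left|J\phi_x-\ln\frac{q_b}{q_x}\right|\leq2^{-J}\left(1+\frac{q_b}{q_x}\right).\label{eq:race}
\end{align}
If $q_x=q_b$, the left side is zero. Otherwise put $c=q_x/(q_b-q_x)$. Given $(j,l)$, each step ends the race on $x$ with probability $q_x$, and on another symbol with probability $2^{-j}z_l(q_b-q_x)$. The output is therefore $1$ with probability
\begin{align}
\frac1{z_l}\cdot\frac{2^{-j}z_l}{2^{-j}z_l+c}=\frac1{z_l+2^jc}.
\end{align}
Thus $J\phi_x=\sum_{j,l}w_l/(z_l+2^jc)$. By Lemma~\ref{lem:gauss}, this is within $J9^{-J}\leq2^{-J}$ of
\begin{align}
\sum_{j=1}^J\int_1^2\frac{dz}{z+2^jc}=\sum_{j=1}^J\ln\frac{2^{1-j}+c}{2^{-j}+c}=\ln\frac{1+c}{2^{-J}+c}=\ln\frac{q_b}{q_x}-\ln\left(1+\frac{2^{-J}}c\right).
\end{align}
The last logarithm lies between $0$ and $2^{-J}q_b/q_x$, which proves~\eqref{eq:race}.

Now average~\eqref{eq:race} over the at most $T$ symbols of $b$, with weights $q_x/q_b$. This gives $|J\theta_b-H_b\ln2|\leq2^{-J}(T+1)$. Since $2^{-J}\leq\eta/(16T)$, dividing by $\ln2$ gives the first assertion. Averaging over blocks gives the second. Finally, $R\theta\leq\log T+\eta/4\leq J$, so $\theta\leq\ln2$.
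\end{proof}

\begin{lemma}\label{lem:probe}
$\Probe(b)$ has bias $\theta_b\lambda q_b/(1+\lambda q_b)$ and expected run time at most $2\lambda T$.
\end{lemma}
\begin{proof}
Each waiting step ends the probe with probability $1/(1+\lambda)$ and starts a race with probability $\lambda q_b/(1+\lambda)$. A race is therefore started with probability $\lambda q_b/(1+\lambda q_b)$, and its symbol is then distributed as $q$ conditioned on $b$. This gives the bias.

The waiting phase lasts at most $1+\lambda\leq\lambda T$ steps in expectation. $\Race(x)$ ends no later than the next occurrence of $x$, so it lasts at most $1/q_x$ steps in expectation. For $q_b>0$, the expected time spent in a race is thus at most
\begin{align}
\lambda q_b\sum_{x\in b:\,q_x>0}\frac{q_x}{q_b}\cdot\frac1{q_x}\leq\lambda T,
\end{align}
and for $q_b=0$ it is zero.
\end{proof}

\begin{lemma}\label{lem:sweep}
With probability at least $1-\kappa/2$, we have $|\hat\theta^\lo-\theta^\lo|\leq4/K$.
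\end{lemma}
\begin{proof}
By Lemma~\ref{lem:probe}, a sweep that reaches block $b$ aborts there with probability
\begin{align}
\gamma_b=\frac1K\cdot\frac{\lambda q_b\theta_b}{1+\lambda q_b}\leq\frac1K.
\end{align}
Note that $\sum_b\gamma_b=(\lambda/K)\theta^\lo=\Lambda K\theta^\lo$. Define $a$ by writing the probability of passing as $\prod_b(1-\gamma_b)=e^{-\Lambda Ka}$. For $0\leq\gamma\leq1/K$ we have $\gamma\leq-\ln(1-\gamma)\leq(1+2/K)\gamma$. Hence
\begin{align}
\theta^\lo\leq a\leq\theta^\lo+2/K.\label{eq:a}
\end{align}
Since $\theta^\lo\leq\ln2$ and $K\geq16$, it follows that $a\in[0,1]$.

The rounds of the comparator for $t$ are independent, so it outputs ``low'' with probability
\begin{align}
\frac{e^{-\Lambda Ka}}{e^{-\Lambda Ka}+e^{-\Lambda Kt}}.
\end{align}
It therefore errs with probability at most $e^{-\Lambda K|a-t|}$. By Lemma~\ref{lem:search}, $|\hat\theta^\lo-a|\leq2/K$ except with probability $3e^{-\Lambda}=\kappa/2$. Together with~\eqref{eq:a}, this proves the lemma.
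\end{proof}

\begin{lemma}\label{lem:hash}
The bias of the hashed coin is within $1/K$ of $\theta^\hi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:probe}, the heavy coin has bias exactly $\theta^\hi$. Run the heavy coin and the hashed coin on the same samples with the same internal randomness, and draw $\sigma$ independently. Let $b$ be the block of the first sample. The heavy coin uses a later sample only through whether it lies in $b$ and, if so, its number inside $b$. The hashed coin does the same, except that it treats every block $b'$ with $g_\sigma(b')=g_\sigma(b)$ as $b$. The two outputs thus agree unless the heavy coin reads a sample from some block $b'\neq b$ with $g_\sigma(b')=g_\sigma(b)$.

For $b'\neq b$, the difference $g_\sigma(b')-g_\sigma(b)$ is a nonzero polynomial in $\sigma$ over $\mathbb Z_Q$ of degree less than $\ell$. It vanishes with probability at most $\ell/Q\leq1/(2\lambda TK)$. The run of the heavy coin is independent of $\sigma$, and by Lemma~\ref{lem:probe} it reads at most $2\lambda T$ samples after the first, in expectation. Conditioning on this run and taking a union bound, the outputs differ with probability at most $1/K$.
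\end{proof}

We can now bound the error of a stage. With probability at least $1-\kappa$, a plain stage estimates $\theta$ to within $2/K$, by Lemma~\ref{lem:bias}. With the same probability, a split stage estimates $\theta$ to within $4/K+1/K+2/K=7/K$, by Lemmas~\ref{lem:sweep}, \ref{lem:hash} and~\ref{lem:bias}. Clipping cannot increase the error, so in both cases Lemma~\ref{lem:race} gives
\begin{align}
|\hat h-h|\leq\frac\eta4+\frac{7R}K\leq\eta.
\end{align}
All stages succeed except with probability $\sum_i\delta_i\leq\pi^2\delta/12<\delta$. When they do, stage $i$ and its rounding add an error of at most $3\veps_i/2$, and the last rounding adds at most $\veps/6$. By~\eqref{eq:chain}, the output of Algorithm~\ref{alg} differs from $H(Y|Z)$ by at most $(\pi^2/12+1/6)\veps<\veps$.

\subsection{Analysis of the algorithm for $t<\infty$}
The plain coin of stage $i$ has expected run time at most $1+\sum_{x:\,q_x>0}q_x\cdot q_x^{-1}\leq1+N_i=O(4^{-i}N)$. In this stage, $K=O(i^3L/\veps)$ and $\log(K/\kappa)=O(i\log(1/(\veps\delta)))$. By Lemma~\ref{lem:bias}, the expected run time of Algorithm~\ref{alg} with plain stages is
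\begin{align}
O\left(\frac{NL^2}{\veps^2}\log\frac1\delta\,\log\frac1{\veps\delta}\sum_{i\geq1}i^84^{-i}\right).
\end{align}
This completes the proof of Proposition~\ref{prop}.

For Theorem~\ref{thm:upper}, take $|\mathcal Z|=1$ and $m=n$, and make the exits absorbing. They add $O(\veps^{-1}\log n)$ states, which is within both bounds. By Markov's inequality, the first machine is absorbed by time $\bar t/\delta$ except with probability $\delta$, which gives the last assertion of the theorem.

\section{Lower Bounds}\label{sec:lower}
We now prove Theorem~\ref{thm:lower} and Corollary~\ref{cor}. Fix an $S$-state estimator satisfying~\eqref{eq:goal} with $\delta<1/2$. On input $p$, its states form a Markov chain with transition matrix $P(p)=\sum_xp_xP_x$, where the stochastic matrices $P_x$ do not depend on $p$. Let $e$ be the row vector of the point mass at $s_{\text{init}}$, and let
\begin{align}
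\pi^p=\lim_{t\to\infty}\frac1t\sum_{k<t}eP(p)^k,\qquad G_p=\{s:|\hat H(s)-H(p)|\leq\veps\}.
\end{align}
The limit exists for every finite chain, and~\eqref{eq:goal} implies $\pi^p(G_p)\geq1-\delta$. If $\pi^p=\pi^q$, then $G_p$ and $G_q$ intersect, and so $|H(p)-H(q)|\leq2\veps$.

\subsection{Proof of the \texorpdfstring{$n4^{-\veps}$}{first} bound}
Let $u$ be the uniform distribution on the input alphabet.

\begin{lemma}\label{lem:flat}
There is a system of at most $S-1$ linear equations in $q$, satisfied by $u$, such that every distribution $q$ of full support that satisfies it has $\pi^q=\pi^u$.
\end{lemma}
\begin{proof}
All distributions of full support induce the same transition graph. They therefore have the same recurrent classes $\mathcal R_1,\ldots,\mathcal R_c$ and the same set $\mathcal T$ of transient states. Under $u$, let $\mu_j$ be the stationary distribution on $\mathcal R_j$. Let $\nu(s)$ be the expected number of visits to $s\in\mathcal T$ under $u$, and put $\nu(s)=0$ for recurrent $s$. Impose the equations
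\begin{align}
(\mu_jP(q))(s)&=\mu_j(s),&&j\in[c],\ s\in\mathcal R_j,\label{eq:c1}\\
(\nu P(q))(s)&=(\nu P(u))(s),&&s\in\mathcal T,\label{eq:c2}\\
(\nu P(q))(\mathcal R_j)&=(\nu P(u))(\mathcal R_j),&&j\in[c].\label{eq:c3}
\end{align}
When $q$ is a distribution, $P(q)$ is stochastic and each $\mathcal R_j$ is closed. So one equation of~\eqref{eq:c1} is redundant for each $j$, and so is one equation of~\eqref{eq:c3}. This leaves $\sum_j(|\mathcal R_j|-1)+|\mathcal T|+c-1=S-1$ equations.

Let $q$ have full support and satisfy them. By~\eqref{eq:c1}, $\mu_j$ is still the stationary distribution on $\mathcal R_j$. By~\eqref{eq:c2}, $\nu=e+\nu P(q)$ on $\mathcal T$. This system has a unique solution supported on $\mathcal T$, so $\nu$ is also the vector of expected visits under $q$. The probability of ending in $\mathcal R_j$ is then $e(\mathcal R_j)+(\nu P(q))(\mathcal R_j)$, which is unchanged by~\eqref{eq:c3}. Since $\pi^q$ is the mixture of the $\mu_j$ with these probabilities, $\pi^q=\pi^u$.
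\end{proof}

The distributions that satisfy the equations of Lemma~\ref{lem:flat} form a nonempty polytope, cut out of the nonnegative orthant by at most $S$ equalities. A vertex $q^*$ of this polytope has at most $S$ nonzero coordinates. For $0<\alpha\leq1$, the distribution $(1-\alpha)q^*+\alpha u$ lies in the polytope and has full support. Its entropy is therefore at least $H(u)-2\veps$. Letting $\alpha\to0$ gives
\begin{align}
\log S\geq H(q^*)\geq\log n-2\veps,
\end{align}
which is~\eqref{eq:low1}.

\subsection{Proof of the \texorpdfstring{$\veps^{-2}\log^2n$}{second} bound}
For $y\in\mathbb R$, put $\theta=e^y/(1+e^y)$. Let $p(y)$ give mass $1-\theta$ to the symbol $1$ and mass $\theta/(n-1)$ to every other symbol. For $y\in[-2,-1]$ we have $\theta(1-\theta)\geq1/10$, and so
\begin{align}
\frac d{dy}H(p(y))=\theta(1-\theta)\log\left((n-1)e^{-y}\right)\geq\frac{\log n}{10}.
\end{align}
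Let $K=\lfloor(\log n)/(21\veps)\rfloor\geq2$ and $y_k=-2+k/K$ for $0\leq k\leq K$. Consecutive entropies $H(p(y_k))$ differ by more than $2\veps$, so the sets $G_k=G_{p(y_k)}$ are disjoint.

Discard the states that cannot be reached from $s_{\text{init}}$ under inputs of full support, and let $S'\leq S$ be the number that remain. Modify the chain so that at each step it returns to $s_{\text{init}}$ with probability $\zeta>0$. The modified chain is irreducible. Its stationary distribution is $\zeta\sum_t(1-\zeta)^teP(p(y))^t$, which tends to $\pi^{p(y)}$ as $\zeta\to0$. Fix $\delta'\in(\delta,1/2)$, and choose $\zeta$ so small that, for every $k$, the stationary probability of $G_k$ at $y=y_k$ is at least $1-\delta'$.

The Markov chain tree theorem (see~\cite{lr}) states that, in an irreducible finite chain, the stationary probability of $s$ is proportional to the total weight of the spanning trees directed toward $s$. The weight of a tree is the product of the transition probabilities on its edges. Here each transition probability is $1-\theta$ times an affine function of $e^y$ with nonnegative coefficients, and each tree has $S'-1$ edges. Hence the stationary probability of $s$ is proportional to a function
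\begin{align}
F_s(y)=\sum_{l=0}^{S'-1}c_{s,l}\,e^{ly},\qquad c_{s,l}\geq0.
\end{align}
Put $\Psi_k=\ln\sum_{s\in G_k}F_s$ and $\Phi=\ln\sum_sF_s$. Each $\Psi_k$ is convex, and $0\leq\Phi'\leq S-1$. For $1\leq k\leq K-1$, the choice of $\zeta$ and the disjointness of the $G_k$ give
\begin{align}
\Psi_k(y_k)\geq\Phi(y_k)+\ln(1-\delta'),\qquad\Psi_k(y_{k\pm1})\leq\Phi(y_{k\pm1})+\ln\delta'.
\end{align}
Substituting these into $2\Psi_k(y_k)\leq\Psi_k(y_{k-1})+\Psi_k(y_{k+1})$ yields
\begin{align}
\Phi(y_{k+1})-2\Phi(y_k)+\Phi(y_{k-1})\geq2\ln\frac{1-\delta'}{\delta'}.
\end{align}
Summed over $k$, the left side telescopes to $[\Phi(y_K)-\Phi(y_{K-1})]-[\Phi(y_1)-\Phi(y_0)]\leq(S-1)/K$. Letting $\delta'\to\delta$, we obtain
\begin{align}
S\geq2K(K-1)\ln\frac{1-\delta}\delta\geq K^2\ln\frac{1-\delta}\delta.
\end{align}
Since $\lfloor x\rfloor\geq2x/3$ for $x\geq2$, we have $K\geq(\log n)/(31.5\,\veps)$, and~\eqref{eq:low2} follows.

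\subsection{Proof of Corollary~\ref{cor}}
The lower bound follows from~\eqref{eq:low1} and $S^*\geq1$. For $\veps_0\leq\veps\leq1/2$, the upper bound is~\eqref{eq:up1}. For $\veps>1/2$, let $B=\lfloor2^{2\veps-1}\rfloor$ and $X'=\lceil X/B\rceil$. Then $X'$ takes $\lceil n/B\rceil\leq1+4n4^{-\veps}$ values, and $0\leq H(X)-H(X')\leq2\veps-1$. Estimate $H(X')$ to within $1/2$ using~\eqref{eq:up1}, or using a single state if $X'$ is constant. Adding $\veps-1/2$ and clipping to $[0,\log n]$ gives an estimate of $H(X)$ to within $\veps$.

\section{Memory Complexity of Mutual Information Estimation}\label{sec:mi}
This section proves Theorem~\ref{thm:mi}. By symmetry we may assume that $m\leq n$.

\subsection{Upper Bound}
We write $I(X;Y)=H(Y)-H(Y|X)$ and estimate the more expensive term first. Run the second routine of Proposition~\ref{prop} on $H(Y|X)$, with parameters $\veps/2$ and $\delta/2$. Store its output, which takes $O(\veps^{-1}\log m)$ values. Then run the same routine on $H(Y)$, with trivial $Z$ and the same parameters. Output the difference, clipped to $[0,\log m]$. It is within $\veps$ of $I(X;Y)$ with probability at least $1-\delta$.

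With $W=\veps^{-1}\log(nm)\log(1/\delta)$, the number of states, including the $O(\veps^{-2}\log^2m)$ exits, is
\begin{align}
O\left(\frac{nmL^3}\veps\right)+O\left(\frac{\log m}\veps\cdot\frac{mL^3}\veps\right)+W^{O(1)}.
\end{align}
If $\veps^{-1}\log m\leq n$, the first term absorbs the second. Otherwise $m\leq n<W$, and the third term absorbs the second.

\subsection{Lower Bound}
Apply Lemma~\ref{lem:flat} on the alphabet $[n]\times[m]$; its proof does not involve the target functional. Add the requirement that both marginals of $q$ be uniform, which takes $n+m-1$ equalities including normalization. The resulting polytope contains $u$, so it has a vertex $q^*$ with at most $S+n+m-2$ nonzero coordinates.

The mutual information under $u$ is zero. As in Section~\ref{sec:lower}, the mutual information under $(1-\alpha)q^*+\alpha u$ is then at most $2\veps$ for all $\alpha\in(0,1]$, and by continuity the same holds under $q^*$. Since the marginals of $q^*$ are uniform,
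\begin{align}
2\veps\geq\log(nm)-H(q^*)\geq\log\frac{nm}{S+n+m-2},
\end{align}
which is the claimed bound. Finally, $nm-n-m+2\geq(n-1)(m-1)\geq nm/4$. For $\veps\leq1/8$ we have $1-4^{-\veps}<1/6$, and so $S\geq nm/12$.

\section{Conclusions and open problems}\label{sec:open}
At any fixed accuracy, estimating entropy takes only a constant number of bits more than storing one sample. The same is true of mutual information. Three questions remain.
\begin{itemize}
\item How does the coefficient of $n$ depend on $\veps$? For fixed $\veps\leq1/2$ and $\delta<1/2$, all limit points of $S^*/n$ lie between $4^{-\veps}$ and $C\veps^{-1}\log^3(2/\veps)$. Our machine keeps a separate copy of the sweep for each threshold. We do not know whether these copies can be shared, or even whether the coefficient must grow as $\veps\to0$.
\item Can~\eqref{eq:up2} be attained with a number of samples polynomial in $n/\veps$?
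\item Do $O(n)$ states suffice for deterministic machines? For the bias of a coin, randomization saves only a constant factor~\cite{bias}.
\end{itemize}

\section*{Appendix}
\subsection{Proof of Lemma~\ref{lem:gauss}}
For $z\in[1,2]$, put $y=(3/2-z)/(3/2+c)$, so that $|y|\leq1/3$ and $z+c=(3/2+c)(1-y)$. Then
\begin{align}
\frac1{z+c}=\frac1{3/2+c}\sum_{k=0}^{2J-1}y^k+\frac{y^{2J}}{z+c}.
\end{align}
The first term is a polynomial in $z$ of degree less than $2J$, which the rule integrates exactly. The second term takes values in $[0,9^{-J}]$. Both its integral and its weighted sum therefore lie in $[0,9^{-J}]$.

\subsection{Proof of Lemma~\ref{lem:search}}
Run the comparators in increasing order of $t$. Output the first $t$ whose comparator says ``low'', or output $1$ if there is none. This routine has size at most $Ks$.

If $\hat a<a-1/K$, then some comparator with $t<a-1/K$ erred. This has probability at most $\sum_{j\geq1}e^{-\Lambda j}\leq2e^{-\Lambda}$. If $\hat a>a+2/K$, then the unique threshold in $[a+1/K,a+2/K)$ was tested and its comparator erred. This has probability at most $e^{-\Lambda}$.

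\subsection{Proof of Lemma~\ref{lem:bias}}
Let $\Lambda=\ln(3/\kappa)$ and $B=\lceil\Lambda K\rceil$. The comparator for $t$ is a walk on $\{-B,\ldots,B\}$ started at $0$. In each move it tosses the coin, obtaining a bit $\xi$. It then goes up with probability $(\xi+1-t)/2$, and down otherwise. It says ``high'' on reaching $B$ and ``low'' on reaching $-B$. Its size is at most $2Bs$.

The moves are i.i.d., and each goes up with probability $(1+d)/2$, where $d=\theta-t$. Suppose $0<|d|<1$, and put $\varrho=(1+|d|)/(1-|d|)\geq e^{2|d|}$. By the gambler's ruin formulas~\cite[Ch.~XIV]{feller}, the walk exits on the side opposite to the sign of $d$ with probability $1/(1+\varrho^B)\leq e^{-\Lambda K|d|}$. Its expected number of moves is
\begin{align}
\frac B{|d|}\tanh\left(B\artanh|d|\right)\leq\min\left\{B^2,\frac B{|d|}\right\},
\end{align}
where we used $\tanh(Bx)\leq B\tanh x$ for $x\geq0$. The same two bounds hold when $d=0$ or $|d|=1$.

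Lemma~\ref{lem:search} now gives accuracy $2/K$ with probability at least $1-\kappa$, using at most $2KBs=O(sK^2\log(1/\kappa))$ states. At most two thresholds have $|d|<1/K$, and for each $j\geq1$ at most two have $j/K\leq|d|<(j+1)/K$. The expected total number of tosses is therefore at most
\begin{align}
2B^2+2BK\sum_{j=1}^K\frac1j=O\left(K^2\log\frac1\kappa\,\log\frac K\kappa\right).
\end{align}
By Wald's identity, the expected run time is at most $\tau$ times this quantity.

\end{document}
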